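\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dt}{D_t}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\quad}

\title{A short proof of global regularity for 3D radial compressible Navier--Stokes flows with superlinear BD viscosity and far-field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

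\begin{document}
\maketitle

\begin{abstract}
Huang and Li proved that the three-dimensional isentropic Navier--Stokes equations with viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$ and pressure $\rho^\gamma$ have global strong solutions for large radial data of finite mass with vacuum at infinity, when $1<\alpha<11.7$ and $2\alpha-1\le\gamma<3\alpha-1$. We give a short self-contained proof, valid for all $\alpha>1$ and $2\alpha-1\le\gamma<(7\alpha-3)/2$. A joint comparison for the two velocities and the particle displacement bounds the density, without higher velocity moments. Explicit barriers show that the Jacobian of the flow is bounded and tends to one at infinity. A single rescaling at a maximum of $|\divg\bu|$ then bounds the velocity gradient at the center and in the far field together. The local theory is proved in an appendix.
\end{abstract}

\tableofcontents

\section{Introduction and main theorem}\label{sec:intro}

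This paper concerns the Cauchy problem in $\R^3$ for
\begin{equation}\label{eq:system}
\begin{cases}
\rho_t+\divg(\rho\bu)=0,\\
(\rho\bu)_t+\divg(\rho\bu\otimes\bu)+\nabla\rho^\gamma=\divg\mathsf S,
\end{cases}
\qquad
\mathsf S=\rho^\alpha\Bigl[\frac{\nabla\bu+(\nabla\bu)^{\mathsf T}}2+(\alpha-1)(\divg\bu)I\Bigr],
\end{equation}
with data $(\rho_0,\bu_0)$ and far-field state $(0,0)$. All solutions are radial: $\rho=\rho(t,r)$ and $\bu=u(t,r)x/r$, where $r=|x|$.

With constant viscosities, smooth radial flows can implode \cite{MRRS}. The viscosities in \eqref{eq:system} obey the Bresch--Desjardins (BD) relation \cite{BD,BDL}, under which the effective velocity
\[
\bv=\bu+\frac{\alpha}{\alpha-1}\nabla\rho^{\alpha-1}=v(t,r)\frac xr
\]
solves a transport equation. For sublinear viscosities, this structure has given global regularity for large radial data in several settings; see Chen--Zhang--Zhu \cite{CZZ}, Lei \cite{Lei}, Huang--Meng \cite{HM} and the references there. For $\alpha>1$ there are two further difficulties. Bounds on $\bv-\bu$ no longer exclude vacuum, and the diffusion coefficient $\alpha\rho^{\alpha-1}$ vanishes at infinity.

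Huang--Li \cite{HL} overcame both for
\begin{equation}\label{eq:HLrange}
1<\alpha<11.7,\qquad 2\alpha-1\le\gamma<3\alpha-1.
\end{equation}
Their proof uses higher moments of both velocities, two levels of local energy estimates, total variation bounds in the exterior, and successive $L^2$, $L^p$ and Schauder estimates for the Jacobian. Fan--Huang--Lei \cite{FHL} then treated $\alpha>2$ and $2\alpha-1\le\gamma\le6\alpha-3$. They use weighted moments of the negative parts of the velocities, and separate gradient estimates at the origin and at infinity. Our purpose is to prove the theorem of \cite{HL} with fewer tools than either paper. We work in the solution class of \cite{HL}.

\begin{definition}\label{def:class}
A radial solution with $\rho>0$ everywhere belongs to $\mathcal X_T$ if, for $f=\rho^{(\alpha-1)/2}$ and $f=\rho^{(\gamma-1)/2}$, and for all $0\le s<3$,
\begin{gather*}
\bu\in L^\infty(0,T;H^3)\cap C([0,T];H^s),\qquad \bu_t\in L^\infty(0,T;H^1),\\
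f\in L^\infty((0,T)\times\R^3),\qquad \nabla^2f\in L^\infty(0,T;H^1),\qquad f_t\in L^\infty(0,T;H^2),\\
f-f|_{t=0}\in C([0,T];H^s),\qquad \nabla\rho^{\gamma-1}\in C([0,T];L^2),\\
\rho^{(\alpha-1)/2}\nabla^j\bu\in L^2((0,T)\times\R^3)\quad(1\le j\le4).
\end{gather*}
\end{definition}

\begin{theorem}[Global radial solutions]\label{thm:main}
Let
\begin{equation}\label{eq:range}
\alpha>1,\qquad 2\alpha-1\le\gamma<\frac{7\alpha-3}{2}.
\end{equation}
Let $(\rho_0,\bu_0)$ be radial and smooth near $x=0$, with
\begin{equation}\label{eq:data}
\begin{gathered}
0<\rho_0\in L^1\cap L^\infty,\qquad \rho_0\to0\ \ (|x|\to\infty),\qquad \bu_0\in H^3,\\
\nabla\log\rho_0\in L^\infty,\qquad \nabla^2\log\rho_0,\ \nabla^3\log\rho_0\in L^2,\qquad \nabla\rho_0^{\gamma-1}\in H^2.
\end{gathered}
\end{equation}
Then \eqref{eq:system} has a global radial solution that lies in $\mathcal X_T$ for every finite $T$, and it is the only such solution. For all finite $T$ and $R$,
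\[
\rho\in C([0,T];L^1),\qquad \int\rho(t)\dd x=\int\rho_0\dd x,\qquad
\sup_{[0,T]\times\R^3}\rho<\infty,\qquad \inf_{[0,T]\times B_R}\rho>0,
\]
and $\rho,\bu,\bv\to0$ as $|x|\to\infty$, uniformly on $[0,T]$. The solution is classical, and it is smooth near $x=0$. If the data are smooth on $\R^3$, it is smooth on $[0,\infty)\times\R^3$.
\end{theorem}

\begin{remark}
Since $3\alpha-1<(7\alpha-3)/2$ for $\alpha>1$, Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{HL}. The exponents $1<\alpha\le2$, $3\alpha-1\le\gamma<(7\alpha-3)/2$ are covered by neither \cite{HL} nor \cite{FHL}. For $\alpha>2$, the pressure range of \cite{FHL} is larger than ours.
\end{remark}

The proof has three steps. Let $a$ be the initial radius of a particle, $m$ the mass it encloses, and $J$ the Jacobian of the flow.

First, we compare $u/m^{1/3}$, $v/m^{1/3}$ and the inward displacement $a-r$ with one barrier. A one-line identity along particle paths turns these upper bounds into a lower bound for $v$. This controls $u-v$ pointwise and gives the upper density bound. No moment estimate is needed, and so $\alpha$ is unrestricted.

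Second, $J^2$ solves a parabolic equation on all of $\R^3$. The maximum principle bounds $J$, which excludes vacuum. In the exterior the drift of this equation is bounded, so an exponential barrier gives $J\to1$. This replaces the total variation estimates of \cite{HL}.

Third, if $|\divg\bu|$ reaches a large maximum $A$, the De Giorgi--Nash estimate keeps it above $A/2$ along one particle path for a time of order $1/A$. Then $\log\rho$ changes by a fixed amount in an arbitrarily short time. On bounded sets this contradicts the H\"older continuity of $\rho$, and at infinity it contradicts $J\to1$. This one argument replaces all the gradient estimates.

Several ingredients come from earlier work. From \cite{HL} we take the weight $m^{1/3}$ with its equation \eqref{eq:P}, the use of maximum principles for $J$ and $J^2$, the one-sided form of Glaeser's inequality \cite{Glaeser}, and the use of a length scale proportional to $\rho^{(\alpha-1)/2}$. The quantity $Y$ of Section~\ref{sec:jacobian} is a variant of the effective pressure of Burtea--Haspot \cite{BH}, as adapted in \cite{HL}. Three devices appear in \cite{FHL}: bounding $\sup\rho$ by counting its powers on a ball of radius $C(\sup\rho)^{1-2\alpha}$, an exterior barrier for the density ratio, and playing a rescaling against the H\"older continuity of $\rho$ (there, to bound $u$ near the origin). Bounded displacement is used to estimate the effective velocity in \cite{HM}. The variables in the appendix are those of \cite{LPZ,XZ}. The contributions here are the closed comparison of Lemma~\ref{lem:comparison}, the short route to the Jacobian bounds, and the single argument of Proposition~\ref{prop:d}.

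Section~\ref{sec:prelim} fixes notation and states the local result. Section~\ref{sec:upper} carries out the first step, Sections~\ref{sec:velocity} and~\ref{sec:jacobian} the second, and Section~\ref{sec:rescale} the third. Section~\ref{sec:completion} concludes. No result of \cite{HL} or \cite{FHL} is assumed.

\section{Preliminaries}\label{sec:prelim}

Write $\Dt=\partial_t+u\partial_r$ and
\[
h=\alpha\rho^{\alpha-1},\quad F=\frac\gamma\alpha\rho^{\gamma-\alpha},\quad
w=v-u,\quad U=\frac ur,\quad V=\frac vr,\quad d=\divg\bu=u_r+2U.
\]
For the radial component $f$ of a vector field, $\divg f$ means $f_r+2f/r$. By definition of $v$,
\begin{equation}\label{eq:w}
w=\frac{h\rho_r}{\rho}=\frac{h_r}{\alpha-1},\qquad
Q:=F_rw=\frac{\gamma(\gamma-\alpha)}{\alpha^2}\rho^{\gamma-2\alpha+1}w^2\ge0.
\end{equation}
The matrix $\nabla\bu$ is symmetric with eigenvalues $u_r,U,U$, and $\Delta\bu=\nabla d$. So \eqref{eq:system} reads $\Dt\rho=-\rho d$ and
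\begin{equation}\label{eq:u}
\begin{aligned}
\Dt u&=hd_r+(\alpha d-2U-F)w\\
&=h\Bigl(u_{rr}+\frac{2u_r}r-\frac{2u}{r^2}\Bigr)+\bigl(\alpha u_r+2(\alpha-1)U-F\bigr)w.
\end{aligned}
\end{equation}
Differentiating $\Dt h=-(\alpha-1)hd$ gives $\Dt w=-hd_r-(\alpha d-2U)w$. Adding \eqref{eq:u}, we get
\begin{equation}\label{eq:v}
\Dt v=F(u-v)=-\frac{(\rho^\gamma)_r}{\rho}.
\end{equation}

Let $a=a(t,r)$ be the initial radius of the particle at $(t,r)$, so that $\Dt a=0$ and $\Dt r=u$. The continuity equation gives
\begin{equation}\label{eq:J}
J:=\frac{r^2}{a^2a_r}=\frac{\rho_0(a)}{\rho},\quad \Dt J=Jd;
\qquad m:=\int_0^r\rho(t,s)s^2\dd s,\quad \Dt m=0.
\end{equation}

Put $\psi=(\log\rho_0)'$ and $v_0=u_0+\alpha\rho_0^{\alpha-1}\psi$. By \eqref{eq:data}, $\psi'$ and $u_0'$ lie in $H^1(\varepsilon,\infty)$ for every $\varepsilon>0$, so they are bounded there and vanish at infinity. Together with smoothness at the origin, this gives
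\begin{equation}\label{eq:initial}
|\psi|+\frac{|\psi|}r+|\psi'|+|v_0'|\le C,\qquad
|u_0|+|v_0|\le C\min\{1,r\},\qquad
\lim_{r\to\infty}(|v_0|+|v_0'|)=0.
\end{equation}

The next statement is proved in Appendix~\ref{app:local}.

\begin{proposition}[Local existence and continuation]\label{prop:local}
For the data of Theorem~\ref{thm:main} there are $T^*\in(0,\infty]$ and a radial solution on $[0,T^*)$ that belongs to $\mathcal X_\tau$, and is unique in $\mathcal X_\tau$, for every $\tau<T^*$. Moreover:
\begin{enumerate}
\item[(i)] Mass is conserved and $\rho\in C([0,\tau];L^1)$. The functions $\rho,\bu,\bv,\nabla\bu$ are continuous on $[0,\tau]\times\R^3$ and vanish at infinity, uniformly on $[0,\tau]$.
\item[(ii)] For $r>0$, $\rho$ and $u$ are $C^1$ in $t$ and $C^2$ in $r$. If the data are smooth on $B_R$, the solution is smooth on $\{a<R\}$.
\item[(iii)] If $T^*<\infty$, then $(\rho^{(\alpha-1)/2},\rho^{(\gamma-1)/2},\bu)$ is unbounded in $W^{1,\infty}$ on $[0,T^*)$.
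\end{enumerate}
\end{proposition}

By (i), $a-r\to0$ and $J\to1$ as $r\to\infty$, uniformly on each $[0,\tau]$. By (ii), quotients such as $U$, $V$, $r/a$ and $m/r^3$ are smooth functions of $x$ near the origin, where they are defined by continuity.

The only parabolic estimate used in the global argument is the De Giorgi--Nash theorem \cite[Chapter~III, Theorem~10.1]{LSU}.

\begin{theorem}[Interior H\"older estimate]\label{thm:holder}
Let $f\in L^2(-1,0;H^1(B_1))$ be a continuous weak solution on $(-1,0]\times B_1$ of
\[
f_t-\divg(k\nabla f)+\mathbf b\cdot\nabla f=g_0+\divg\mathbf g,
\]
where $\Lambda^{-1}\le k\le\Lambda$ and $|f|+|\mathbf b|+|g_0|+|\mathbf g|\le\Lambda$. Then $\|f\|_{C^\theta([-1/2,0]\times B_{1/2})}\le C$, with $\theta\in(0,1)$ and $C$ depending only on $\Lambda$.
\end{theorem}

In Sections~\ref{sec:upper}--\ref{sec:rescale} we fix a finite $T\le T^*$ and work on $[0,T)$. Constants $C,c>0$ depend only on $\alpha$, $\gamma$ and the data; $C_T,c_T>0$ may also depend on $T$. We write $o(1)$ for a function that tends to zero as $r\to\infty$, \emph{uniformly for $t<T$}.

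All comparisons are first contact arguments on an interval $[0,\tau]$, $\tau<T$. At a point where a function first touches an upper barrier, their difference has zero gradient, nonpositive Hessian, and nonnegative derivatives $\partial_t$ and $\Dt$. Contact at infinity is excluded by the limits stated in and after Proposition~\ref{prop:local}.

\section{The energy estimate and the upper bound for the density}\label{sec:upper}

The BD energy confines large densities to a small ball.

\begin{lemma}[Radial density bound]\label{lem:energy}
There is a constant $C_0$, independent of $T$, such that $r\rho^{2\alpha-1}\le C_0$.
\end{lemma}

\begin{proof}
Let $\mathcal E=\frac12\rho(u^2+v^2)+\frac2{\gamma-1}\rho^\gamma$. By \eqref{eq:system} and \eqref{eq:v},
\[
\mathcal E_t+\divg\bigl[(\mathcal E+2\rho^\gamma)\bu-\mathsf S\bu\bigr]
=-\rho^\alpha\bigl(|\nabla\bu|^2+(\alpha-1)d^2\bigr)-F\rho w^2\le0.
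\]
On each $[0,\tau]$, both $\mathcal E$ and the flux are bounded by a multiple of $\rho$, so they are integrable. Hence $\int\mathcal E\dd x$ does not increase, and $\int_0^\infty\rho w^2r^2\dd r\le C$. Since $(\rho^{\alpha-1/2})_r=\frac{2\alpha-1}{2\alpha}\sqrt\rho\,w$, the Cauchy--Schwarz inequality gives
\[
\rho^{2\alpha-1}(t,r)\le\Bigl(\int_r^\infty\sqrt\rho\,|w|\dd s\Bigr)^2\le C\int_r^\infty\frac{\dd s}{s^2}=\frac Cr.\qedhere
\]
\end{proof}

Set $\omega=m^{1/3}$. This weight is constant along particle paths, and $c\min\{1,a\}\le\omega\le C$. Call a particle \emph{inner} if $a<1$ and \emph{outer} if $a\ge1$. Lemma~\ref{lem:energy} gives $m\le Cr^{3-1/(2\alpha-1)}$, so outer particles never enter a fixed ball $\{r\le r_1\}$, $r_1>0$. Therefore
\begin{equation}\label{eq:inout}
a\le C\omega\quad\text{for inner particles},\qquad
h+F+\omega^{-1}\le C\quad\text{for outer particles}.
\end{equation}

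Fix $\tau<T$ and put
\[
\bar\rho=\max\Bigl\{1,\sup_{[0,\tau]\times\R^3}\rho\Bigr\},\qquad
\kappa=\max\Bigl\{\gamma-\alpha,\frac13\Bigr\},\qquad
P=\frac u\omega,\qquad Z=\frac v\omega .
\]
Note that $F\le C(1+\rho^\kappa)$. The next lemma is the main estimate of this section.

\begin{lemma}[Joint comparison]\label{lem:comparison}
There is $\lambda\ge1$, independent of $\tau$ and $T$, such that with $N(t)=\lambda\bar\rho^{\kappa-1/3}e^{\lambda t}$ we have on $[0,\tau]$
\begin{gather}
\max\{P,\,Z,\,a-r\}\le N,\label{eq:three}\\
-v\le C\bar\rho^\kappa\omega N\quad\text{for inner particles},\qquad
-v\le CN\quad\text{for outer particles}.\label{eq:vlower}
\end{gather}
\end{lemma}

\begin{proof}
The constants $C,c$ in this proof do not depend on $\lambda$. We use $N'=\lambda N$, $N\ge\lambda$ and $\int_0^tN\le N/\lambda$.

\step{The upper bounds imply the lower bound.}
Suppose \eqref{eq:three} holds on $[0,t]$. Follow a particle along which $F\le F_*$, a constant. By \eqref{eq:v},
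\[
\Dt(F_*r-v)=(F_*-F)u+Fv\le F_*\omega N.
\]
Hence
\[
-v\le|v_0(a)|+F_*(a-r+\omega N).
\]
For an inner particle take $F_*=C\bar\rho^\kappa$ and use $|v_0(a)|+a\le C\omega$. For an outer particle take $F_*=C$ and use $a-r\le N$. This gives \eqref{eq:vlower} on $[0,t]$.

\step{The equations for $P$ and $Z$.}
Let $e=r\omega_r/\omega=\rho r^3/(3m)$. Logarithmic differentiation of $\omega_r=\rho r^2/(3\omega^2)$ gives $\omega_{rr}/\omega_r=w/h+2(1-e)/r$, whence
\[
h\Bigl(\omega_{rr}+\frac{2\omega_r}r-\frac{2\omega}{r^2}\Bigr)
=\Bigl(\frac{ew}r-\frac{2h(1-e)^2}{r^2}\Bigr)\omega.
\]
Substituting $u=\omega P$ and $v=\omega Z$ in \eqref{eq:u} and \eqref{eq:v}, we find $\Dt Z=F(P-Z)$ and
\begin{equation}\label{eq:P}
\Dt P=h\Bigl(P_{rr}+\frac{2(1+e)}rP_r-\frac{2(1-e)^2}{r^2}P\Bigr)+\alpha wP_r+(P-Z)(F-\Gamma U),
\end{equation}
where $\Gamma=2(\alpha-1)+(\alpha+1)e\ge(\alpha-1)(1+e^{1/3})$. At a positive spatial maximum of $P$, therefore,
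\begin{equation}\label{eq:Pmax}
\Dt P\le(P-Z)(F-\Gamma U).
\end{equation}
This includes a maximum at $r=0$, where $P_r/r\to P_{rr}\le0$ and $1-e=O(r^2)$.

\step{First contact.}
By \eqref{eq:initial}, the inequality \eqref{eq:three} is strict at $t=0$ if $\lambda$ is large. Suppose one of the three quantities touches $N$ for the first time. There its material derivative is at least $\lambda N$, and \eqref{eq:vlower} holds. There are four cases.

(a) $Z=N$. Then $\Dt Z=F(P-Z)\le0$.

(b) $P=N$ at an outer particle. Here $P\ge Z$ and $U>0$. By \eqref{eq:Pmax}, \eqref{eq:inout} and \eqref{eq:vlower}, $\Dt P\le F(P-Z)\le CN$.

(c) $P=N$ at an inner particle. Integrating $\Dt r\le\omega N$ gives $r\le a+\omega N/\lambda\le C\omega N/\lambda$ for all inner particles. So at the contact point $U=N\omega/r\ge c\lambda$. Also
\[
e^{1/3}U=(\rho/3)^{1/3}N\ge c\lambda\rho^\kappa .
\]
Thus $\Gamma U\ge c\lambda(1+\rho^\kappa)\ge F$ if $\lambda$ is large, and \eqref{eq:Pmax} gives $\Dt P\le0$.

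(d) $a-r=N$. Then $a\ge1$, so the particle is outer. We have $a>r$, $a_r=1$ and $a_{rr}\le0$. Differentiating $\rho r^2=\rho_0(a)a^2a_r$ gives
\[
\frac wh=\frac{\rho_r}\rho=\psi(a)+\frac2a-\frac2r+a_{rr}\le\psi(a).
\]
Hence $w\le C$, and $\Dt(a-r)=w-v\le CN$.

In each case the material derivative is at most $CN$. For $\lambda>C$ no contact occurs.
\end{proof}

\begin{proposition}[Upper density bound]\label{prop:upper}
On $[0,T)$,
\begin{equation}\label{eq:basic}
\rho,\ u,\ U,\ V,\ |v|,\ |r-a|,\ \frac ra\ \le\ C_T.
\end{equation}
\end{proposition}

\begin{proof}
The ball $\{r\le r_1\}$ contains only inner particles, and $\omega\le\bar\rho^{1/3}r$. By \eqref{eq:w} and Lemma~\ref{lem:comparison},
\[
-h_r=(\alpha-1)(u-v)\le C\bar\rho^\kappa\omega N\le C_T\bar\rho^{2\kappa}r\qquad(r\le r_1,\ t\le\tau).
\]
Put $r_0=C_0(2/\bar\rho)^{2\alpha-1}$. By Lemma~\ref{lem:energy}, $\rho\le\bar\rho/2$ for $r\ge r_0$. If $\bar\rho=1$ or $r_0>r_1$, then $\bar\rho\le C$. Otherwise $\rho=\bar\rho$ at some point with $r<r_0$. Integrating from that point to $r_0$ gives
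\[
\alpha(1-2^{1-\alpha})\bar\rho^{\alpha-1}\le C_T\bar\rho^{2\kappa}r_0^2\le C_T\bar\rho^{2\kappa-4\alpha+2}.
\]
By \eqref{eq:range}, $2\kappa<5\alpha-3$, so $\bar\rho\le C_T$ independently of $\tau$.

Now $N\le C_T$ and $\omega\le C_T\min\{1,r\}$. So Lemma~\ref{lem:comparison} bounds $u,U,V,|v|$ and $a-r$ from above. Integrating $\Dt r=u=Ur$ bounds $r-a$ and $r/a$.
\end{proof}

\section{Velocity bounds and decay in the exterior}\label{sec:velocity}

We next bound $u$ from below away from the center. Near the center no such bound is needed at this stage.

\begin{lemma}[Inward velocity]\label{lem:inward}
On $[0,T)$, $u\ge-C_T(1+r^{-2})$.
\end{lemma}

\begin{proof}
Let $b=L+L^3/r^2$, where $L=L_0e^{\lambda t}$ and $L_0>\sup|v|$, $L_0>\sup|u_0|$. Suppose $u$ first touches $-b$, necessarily at some $r\in(0,\infty)$. Put $\xi=L/r$. At that point
\[
u_r=2\xi^3,\qquad U=-\xi-\xi^3,\qquad 0\le w=v+b\le2b,\qquad
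u_{rr}+\frac{2u_r}r-\frac{2u}{r^2}\ge\frac{2L}{r^2}>0.
\]
Since $-uu_r\ge0$, equation \eqref{eq:u} gives
\[
u_t\ge\bigl(2\xi^3-2(\alpha-1)\xi-F\bigr)w\ge-C_Tb,
\]
with $C_T$ independent of $\lambda$. But contact requires $u_t\le-b_t\le-\lambda b$. Choose $\lambda>C_T$.
\end{proof}

Thus $u$, $v$ and $w$ are bounded on $r\ge1$. The following lemma makes decay at infinity uniform up to time $T$. It needs no lower bound on $h$.

\begin{lemma}[Uniform decay]\label{lem:tail}
Let $f$ be bounded on $[0,T)\times[1,\infty)$, $C^1$ in $t$ and $C^2$ in $r$. Assume that $f\to0$ as $r\to\infty$ uniformly on each $[0,\tau]$, $\tau<T$, and that
\[
|f_t-hf_{rr}|\le C_T|f_r|+o(1).
\]
Then $f=o(1)$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $R\ge1$ so that $|f(0,r)|$ and the term $o(1)$ are less than $\varepsilon$ for $r\ge R$. On $r\ge R$ compare $\pm f$ with
\[
b=\varepsilon(1+t)+\|f\|_\infty e^{R-r+\lambda t},\qquad \lambda=C_T+\sup h.
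\]
A first contact would have $t>0$ and $r>R$. There $\pm f_t<hb_{rr}+C_T|b_r|+\varepsilon\le b_t$, which is impossible. So $|f|\le b$, and $\limsup_{r\to\infty}\sup_{t<T}|f|\le\varepsilon(1+T)$.
\end{proof}

By Lemma~\ref{lem:energy}, $\rho$, $h$ and $F$ are $o(1)$. In the exterior, \eqref{eq:u} therefore reads
\[
u_t-hu_{rr}=\Bigl(\frac{2h}r+\alpha w-u\Bigr)u_r+o(1),
\]
and Lemma~\ref{lem:tail} applies to $u$. Next, \eqref{eq:v} gives $|v|\le|v_0(a)|+\int_0^tF|u|\dd s$ along each particle path, and the path stays within $C_T$ of $a$. We conclude that
\begin{equation}\label{eq:decay}
|u|+|v|+|w|=o(1).
\end{equation}

\section{Two-sided Jacobian bounds and positivity of the density}\label{sec:jacobian}

We first remove $u_r$ from the equation for $v_r$. Regard $F$ as a function of $\rho$, let $\rho_*=\sup_{[0,T)\times\R^3}\rho$, and define
\[
G(\rho)=\int_\rho^{\rho_*}\frac\rho sF'(s)\dd s,\qquad Y=J(v_r-F-G).
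\]
Then $0\le G\le F(\rho_*)$, and $G\to0$ as $\rho\to0$ by dominated convergence. Also $\rho(F+G)'=G$, so $\Dt(F+G)=-Gd$. Differentiating \eqref{eq:v} gives $\Dt v_r=-u_rv_r-F(v_r-u_r)-Q$. With $\Dt J=J(u_r+2U)$, these identities combine to
\[
\Dt Y=(2U-F)Y+J\Sigma,\qquad \Sigma=2UG-F(F+G)-Q.
\]
Since $2U-F\le C_T$, along each particle path
\begin{equation}\label{eq:Y}
Y(t)=k(0,t)Y(0)+\int_0^tk(s,t)\,(J\Sigma)(s)\dd s,\qquad 0<k\le C_T.
\end{equation}
By \eqref{eq:initial}, $Y(0)$ is bounded and vanishes at infinity. As $\gamma\ge2\alpha-1$, we have $0\le Q\le C_Tw^2$. So \eqref{eq:basic} and \eqref{eq:decay} give
\begin{equation}\label{eq:Sigma}
\Sigma\le C_T,\qquad |\Sigma|\le C_T(1+|U|+w^2),\qquad \Sigma=o(1).
\end{equation}

\begin{proposition}[Jacobian bounds]\label{prop:jacobian}
On $[0,T)$ we have $c_T\le J\le C_T$ and $J=1+o(1)$. The density is bounded away from zero on $[0,T)\times B_R$ for every $R$. Moreover,
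\begin{equation}\label{eq:vr}
v_r\le C_T,\qquad
\|v_r(t)\|_\infty\le C_T\sup_{s\le t}\bigl(1+\|U(s)\|_\infty+\|w(s)\|_\infty^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\step{The equation for $J^2$.}
Put $\chi=r^2\psi(a)/a^2$. From \eqref{eq:w} and \eqref{eq:J},
\begin{equation}\label{eq:chi}
Jw=h(\chi-J_r),\qquad
J\divg\chi=4J\,\frac ra\,\frac{\psi(a)}a+\Bigl(\frac ra\Bigr)^4\Bigl(\psi'(a)-\frac{2\psi(a)}a\Bigr).
\end{equation}
By \eqref{eq:initial} and \eqref{eq:basic}, $|\chi|\le C_T$ and $|J\divg\chi|\le C_T(1+J)$. Now
\[
\Dt J^2=2J^2\divg(v-w)=2J^2\divg v-2\divg(J^2w)+2w(J^2)_r.
\]
By \eqref{eq:chi}, $2J^2w=2hJ\chi-h(J^2)_r$ and $(hJ)_r=(\alpha-2)Jw+h\chi$. Also $J\divg v=Y+J(F+G+2V)$. Hence
\begin{equation}\label{eq:J2}
\begin{aligned}
\Dt J^2-h\Delta J^2-(\alpha+1)w(J^2)_r
={}&2JY+2J^2(F+G+2V)\\
&-2(\alpha-2)\chi Jw-2h(\chi^2+J\divg\chi).
\end{aligned}
\end{equation}

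\step{Upper bound.}
Suppose $J$ first touches $2e^{\lambda t}$, possibly at the origin. There $J\ge2$, $J_r=0$ and $\Delta J^2\le0$, and $Jw=h\chi$ is bounded. No earlier value of $J$ exceeds the present one, so \eqref{eq:Y} and \eqref{eq:Sigma} give $Y\le C_TJ$. Thus \eqref{eq:J2} yields $\Dt J^2\le C_TJ^2$, with $C_T$ independent of $\lambda$. This is impossible if $2\lambda>C_T$. Hence $J\le C_T$. Since $\rho=\rho_0(a)/J$ and $a\le r+C_T$, the density is bounded away from zero on each ball.

\step{Limit at infinity and lower bound.}
Now \eqref{eq:Y}, \eqref{eq:Sigma} and $|r-a|\le C_T$ give $Y\le C_T$ and $Y=o(1)$. So the right side of \eqref{eq:J2} is $o(1)$. The drift $2h/r+(\alpha+1)w-u$ is bounded on $r\ge1$. Lemma~\ref{lem:tail} applies to $J^2-1$ and gives $J=1+o(1)$. On any fixed ball, $J=\rho_0(a)/\rho$ is bounded below because $\rho\le C_T$. Hence $J\ge c_T$ everywhere.

Finally, \eqref{eq:vr} follows from $v_r=Y/J+F+G$, \eqref{eq:Y} and \eqref{eq:Sigma}.
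\end{proof}

\section{Intrinsic rescaling and the velocity gradient}\label{sec:rescale}

The maximum of $|d|$ controls all remaining first derivatives, each with the power that the rescaling requires.

\begin{lemma}[Control by the divergence]\label{lem:A}
Let $A\ge1$ and $\tau<T$. If $|d|\le A$ on $[0,\tau]\times\R^3$, then on this set
\[
|\nabla\bu|+|\nabla\bv|+|\nabla\sqrt h|^2+u^2+w^2\le C_TA,\qquad w^2\le C_TAh.
\]
\end{lemma}

\begin{proof}
From $r^2u=\int_0^rd(t,s)s^2\dd s$ we get $|U|\le A/3$, and then $|u_r|\le5A/3$. By \eqref{eq:w} and \eqref{eq:vr}, $h_{rr}=(\alpha-1)(v_r-u_r)\le C_TA$. Extend $h$ evenly to $r\in\R$. Taylor's formula gives
\[
0\le h(r+y)\le h(r)+yh_r(r)+\tfrac12C_TAy^2\qquad\text{for all }y\in\R.
\]
Minimizing in $y$ gives Glaeser's inequality $h_r^2\le2C_TAh$. This bounds $|\nabla\sqrt h|$ and $w$, and hence $u=v-w$. The second part of \eqref{eq:vr} now gives $|v_r|\le C_TA$, and $|V|\le\|v_r\|_\infty$.
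\end{proof}

\begin{proposition}[Bounded divergence]\label{prop:d}
The function $d$ is bounded on $[0,T)\times\R^3$.
\end{proposition}

\begin{proof}
Suppose not. Then there are points $(t_n,x_n)$ with $t_n\to T$ and
\[
A=A_n:=|d(t_n,x_n)|=\max_{[0,t_n]\times\R^3}|d|\longrightarrow\infty.
\]
Let $X(t)$ be the particle path with $X(t_n)=x_n$. Below, $n$ is large and no constant depends on $n$.

\step{The equation for $d$.}
Take the divergence of \eqref{eq:u}. With $\bw=\bv-\bu$ and $U_rw=(u_r-U)(V-U)$, we obtain
\begin{equation}\label{eq:d}
\begin{aligned}
\Dt d-\divg(h\nabla d)-\alpha\bw\cdot\nabla d
={}&(\alpha d-2U-F)\divg\bw\\
&-2(u_r-U)(V-U)-Q-|\nabla\bu|^2 .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:A}, the right side is at most $C_TA^2$ in absolute value for $t\le t_n$.

\step{Rescaling.}
Put $h_*=h(t_n,x_n)$ and $\ell=\delta\sqrt{h_*/A}$, with $\delta>0$ to be fixed. For $-1\le s\le0$ and $|z|\le1$ let
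\[
t=t_n+\frac sA,\qquad x=X(t)+\ell z,\qquad f(s,z)=\frac{d(t,x)}A.
\]
Since $|\Dt\log h|\le(\alpha-1)A$, the ratio $h(t,X(t))/h_*$ lies in $[e^{1-\alpha},e^{\alpha-1}]$. By Lemma~\ref{lem:A},
\[
\bigl|\sqrt{h(t,x)}-\sqrt{h(t,X(t))}\bigr|\le C_T\sqrt A\,\ell=C_T\delta\sqrt{h_*}.
\]
Fix $\delta$ so small that $c\le h(t,x)/h_*\le C$ on the whole cylinder. Dividing \eqref{eq:d} by $A^2$ gives
\[
f_s-\divg_z\Bigl(\frac h{\delta^2h_*}\nabla_zf\Bigr)
+\frac{\bu(t,x)-\bu(t,X(t))-\alpha\bw}{A\ell}\cdot\nabla_zf=g_0,\qquad |g_0|\le C_T.
\]
The drift is bounded, because $|\bu(t,x)-\bu(t,X(t))|\le C_TA\ell$ and $|\bw|\le C_T\sqrt{Ah_*}=C_TA\ell/\delta$. Also $|f|\le1=|f(0,0)|$. By Theorem~\ref{thm:holder} there is $\eta\in(0,\frac12]$, independent of $n$, such that $|f(s,0)-f(0,0)|\le\frac12$ for $-\eta\le s\le0$. Writing $t_n'=t_n-\eta/A$ and $x_n'=X(t_n')$, we get
\begin{equation}\label{eq:jump}
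\Bigl|\log\frac{\rho(t_n,x_n)}{\rho(t_n',x_n')}\Bigr|
=\Bigl|\log\frac{J(t_n,x_n)}{J(t_n',x_n')}\Bigr|
=\Bigl|\int_{-\eta}^0f(s,0)\dd s\Bigr|\ge\frac\eta2.
\end{equation}
On the other hand $t_n-t_n'\to0$, and $|x_n-x_n'|\le C_TA^{-1/2}\to0$ by Lemma~\ref{lem:A}.

\step{Contradiction.}
If $(x_n)$ is unbounded, \eqref{eq:jump} contradicts $J=1+o(1)$. If $(x_n)$ is bounded, write the continuity equation as
\[
\rho_t-\divg(h\nabla\rho)=-\divg(\rho\bv).
\]
Here $\rho$ and $\bv$ are bounded, and $h$ is bounded above and away from zero on each $[0,T)\times B_R$. Theorem~\ref{thm:holder}, applied on cylinders of a fixed size, shows that $\rho$, and hence $\log\rho$, is uniformly continuous on $[T/2,T)\times B_R$. This again contradicts \eqref{eq:jump}.
\end{proof}

\section{Continuation and proof of the main theorem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the solution of Proposition~\ref{prop:local}, suppose $T^*<\infty$, and set $T=T^*$. By Propositions~\ref{prop:upper} and~\ref{prop:d} and Lemma~\ref{lem:A}, $\bu$ and $\rho^{(\alpha-1)/2}$ are bounded in $W^{1,\infty}$ on $[0,T)$. So is $\rho^{(\gamma-1)/2}$, which is the power $\frac{\gamma-1}{\alpha-1}\ge2$ of $\rho^{(\alpha-1)/2}$. This contradicts Proposition~\ref{prop:local}(iii), so $T^*=\infty$.

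The density bounds are those of Propositions~\ref{prop:upper} and~\ref{prop:jacobian}. The remaining assertions are contained in Proposition~\ref{prop:local}.
\end{proof}

\appendix
\section{Local existence and continuation}\label{app:local}

Proposition~\ref{prop:local} is of the same type as \cite[Proposition~2.1]{HL}, which is stated there without proof. Since the density powers need not lie in $L^2$, we give a proof, by the classical method of Friedrichs. Let
\[
W=(\phi,\sigma,\bu),\qquad \phi=\sqrt h,\qquad \sigma=\frac{2\sqrt\gamma}{\gamma-1}\rho^{(\gamma-1)/2}.
\]
For radial solutions with $\rho>0$, \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:W}
\begin{gathered}
\phi_t+\bu\cdot\nabla\phi+\tfrac{\alpha-1}2\phi\divg\bu=0,\qquad
\sigma_t+\bu\cdot\nabla\sigma+\tfrac{\gamma-1}2\sigma\divg\bu=0,\\
\bu_t+\bu\cdot\nabla\bu+\tfrac{\gamma-1}2\sigma\nabla\sigma=\mathcal V(\phi^2,\bu),
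\end{gathered}
\end{equation}
where $\mathcal V(h,\bu)=h\Delta\bu+\frac1{\alpha-1}\nabla h\cdot\nabla\bu+\nabla h\,\divg\bu$. We write this as $W_t=\mathcal N(W)$ and treat $\phi$ and $\sigma$ as independent unknowns. The first-order part is symmetric, except for the term $\phi\divg\bu$.

\step{The data.}
Let $\Psi=\nabla\log\rho_0$ and $f=\rho_0^p$ with $p>0$. Then $\nabla f=pf\Psi$ is bounded, and
\[
|\nabla^2f|+|\nabla^3f|\le C\bigl(|\nabla\Psi|+|\nabla^2\Psi|+f|\Psi|^2\bigr).
\]
For a cutoff $0\le\zeta\le1$ put $I=\int\zeta^4f^2|\Psi|^4$. Integration by parts gives
\[
2pI=\int\zeta^4|\Psi|^2\Psi\cdot\nabla f^2\le CI^{1/2}\|\nabla\Psi\|_2+CI^{3/4}\|\nabla\zeta\|_4.
\]
Taking $\zeta=\zeta_1(x/R)$ and $R\to\infty$ shows that $f|\Psi|^2\in L^2$. Thus $W_0\in W^{1,\infty}$ and $\nabla^2W_0\in H^1$. By \eqref{eq:data}, also $\nabla\sigma_0^2\in H^1$.

We work in the affine space $W_0+H^3$ and set
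\[
E(W)=1+\|W-W_0\|_2^2+\|\nabla^3W\|_2^2 .
\]
Then $\|W-W_0\|_{H^3}+\|W\|_{W^{1,\infty}}+\|\nabla^2W\|_{H^1}+\|\bu\|_{H^3}\le CE(W)^{1/2}$.

\step{Three inequalities.}
Let $W\in W_0+H^3$ with $\|W\|_{W^{1,\infty}}\le K$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product. We claim that
\begin{align}
\|\mathcal N(W)\|_{H^1}^2&\le C_KE(W),\label{eq:A1}\\
\langle\nabla^3\mathcal N(W),\nabla^3W\rangle+\tfrac14\|\phi\nabla^4\bu\|_2^2&\le C_KE(W)\qquad\text{if }\nabla^3W\in H^2,\label{eq:A2}\\
\langle\mathcal N(W)-\mathcal N(W'),W-W'\rangle&\le C_M\|W-W'\|_2^2\qquad\text{if }E(W),E(W')\le M.\label{eq:A3}
\end{align}

Every term of $\mathcal N$ except $\sigma\nabla\sigma$ contains $\bu$ or one of its derivatives, and $\sigma^2=\sigma_0^2+(\sigma+\sigma_0)(\sigma-\sigma_0)$. So \eqref{eq:A1} follows from the product rule.

For \eqref{eq:A2}, put $X=\|\nabla^3W\|_2$ and $\mathcal R=|\nabla^3W|+|\nabla^2W|^2$. The Gagliardo--Nirenberg inequality $\|\nabla^2W\|_4^2\le C\|\nabla W\|_\infty X$ gives $\|\mathcal R\|_2\le C_KX$. When $\nabla^3$ falls on the first-order terms, the commutators are bounded by $C_K\mathcal R$. The symmetric top-order terms contribute at most $C_KX^2$ after integration by parts, and $\phi\divg\bu$ contributes at most $CX\|\phi\nabla^4\bu\|_2$. For the viscous term,
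\[
\nabla^2\mathcal V(\phi^2,\bu)=\phi^2\nabla^2\Delta\bu+\phi R_1+R_2,\qquad |R_1|+|\nabla R_2|\le C_K\mathcal R,
\]
where $R_2$ collects the terms of the form $\nabla W\,\nabla W\,\nabla^2W$. Let $D=\|\phi\nabla^2\Delta\bu\|_2$. Integrating the $R_2$ term back by parts, we get
\[
\langle\nabla^3\mathcal V,\nabla^3\bu\rangle=-\langle\nabla^2\mathcal V,\nabla^2\Delta\bu\rangle\le-D^2+C_KX(D+X).
\]
Finally, $\|\nabla^2(\phi\nabla^2\bu)\|_2=\|\Delta(\phi\nabla^2\bu)\|_2$ gives $\|\phi\nabla^4\bu\|_2\le D+C_KX$. Young's inequality yields \eqref{eq:A2}.

For \eqref{eq:A3}, let $\delta$ denote differences and a bar denote averages of the two states, with $h=\phi^2$ in each. Then $\sqrt{\bar h}$ is Lipschitz, $|\bar\phi|\le\sqrt{\bar h}$, and $|\delta h|\le2\sqrt{\bar h}\,|\delta\phi|$. Now let $D=\|\sqrt{\bar h}\,\nabla\delta\bu\|_2$. By symmetry, the first-order terms contribute at most $C_M\|\delta W\|_2(D+\|\delta W\|_2)$. By bilinearity, $\delta\mathcal V=\mathcal V(\bar h,\delta\bu)+\mathcal V(\delta h,\bar\bu)$, and integration by parts gives
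\begin{align*}
\langle\mathcal V(\bar h,\delta\bu),\delta\bu\rangle&\le-D^2+C_MD\|\delta\bu\|_2,\\
\langle\mathcal V(\delta h,\bar\bu),\delta\bu\rangle&\le C\|\delta\phi\|_2\bigl(\|\nabla^2\bar\bu\|_3\|\sqrt{\bar h}\,\delta\bu\|_6+\|\nabla\bar\bu\|_\infty D\bigr).
\end{align*}
Since $\|\sqrt{\bar h}\,\delta\bu\|_6\le C_M(D+\|\delta\bu\|_2)$, this proves \eqref{eq:A3}.

\step{Existence, uniqueness and continuation.}
Let $W_1\in W_0+H^3$. Let $\Pi_n$ be the $L^2$ projection onto frequencies $|\xi|\le n$. Let $S_n$ be the Fourier multiplier $\vartheta(\xi/n)$, where $\vartheta\in C_c^\infty(B_1)$ equals one near zero. Since $\nabla^2W_1\in H^1$, we have $S_nW_1-W_1\to0$ in $H^3$. Solve the ordinary differential equation
\[
W^n_t=\Pi_n\mathcal N(W^n),\qquad W^n(0)=S_nW_1,
\]
in $S_nW_1+\Pi_nL^2$. As $\nabla^3W^n\in\Pi_nL^2$, \eqref{eq:A1} and \eqref{eq:A2} give
\[
\frac{\dd}{\dd t}E(W^n)+\tfrac12\|\phi^n\nabla^4\bu^n\|_2^2\le C_KE(W^n)
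\qquad\text{while }\|W^n\|_{W^{1,\infty}}\le K.
\]
Hence, for large $n$, $E(W^n)$ is uniformly bounded on an interval $[0,t_*]$ determined by an upper bound for $E(W_1)$.

By \eqref{eq:A1}, $\|(1-\Pi_n)\mathcal N(W^n)\|_2=O(1/n)$. So \eqref{eq:A3} makes $W^n-W_0$ a Cauchy sequence in $C([0,t_*];L^2)$. By interpolation it converges in $C([0,t_*];H^s)$ for $s<3$, and in particular in $W^{1,\infty}$. The limit $W$ solves \eqref{eq:W}. By lower semicontinuity, $W-W_0\in L^\infty(0,t_*;H^3)$, $\phi\nabla^4\bu\in L^2((0,t_*)\times\R^3)$, and
\begin{equation}\label{eq:growth}
E(W(t))\le e^{C_Kt}E(W_1)\qquad\text{if }\|W\|_{W^{1,\infty}}<K\text{ on }[0,t].
\end{equation}

Inequality \eqref{eq:A3} gives uniqueness in $W_0+L^\infty_tH^3$, which covers all solutions in $\mathcal X_\tau$. Let $[0,T^*)$ be the maximal interval for $W_1=W_0$. Suppose $T^*<\infty$ and $\|W\|_{W^{1,\infty}}<K$ on this interval. Restarting repeatedly and using \eqref{eq:growth}, we keep $E(W)\le e^{C_KT^*}E(W_0)$. The steps can then be taken of one fixed length, and the solution passes $T^*$. This contradiction proves (iii).

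\step{Return to the density.}
The system \eqref{eq:W} is invariant under $O(3)$, so $W$ is radial by uniqueness. Let $J$ be the Jacobian of the $C^1$ flow of $\bu$. Along particle paths, $\phi=\phi_0J^{-(\alpha-1)/2}$ and $\sigma=\sigma_0J^{-(\gamma-1)/2}$. So both are the prescribed powers of $\rho=\rho_0(a)/J>0$, and $(\rho,\bu)$ solves \eqref{eq:system}.

Mass is conserved by change of variables, and Scheff\'e's lemma gives $\rho\in C([0,\tau];L^1)$. The bounds on time derivatives in Definition~\ref{def:class} follow from \eqref{eq:W} and \eqref{eq:A1}. Also $\sigma^2-\sigma_0^2\in C([0,\tau];H^1)$. Thus the solution lies in $\mathcal X_\tau$.

For $\frac52<s<3$, the set $\{W(t)-W_0:t\le\tau\}$ is compact in $H^s$. So these functions and their gradients vanish uniformly at infinity. With $\bw=\frac2{\alpha-1}\phi\nabla\phi$, this proves (i).

\step{Smoothness.}
On compact subintervals of $r>0$, the radial profiles are continuous in time with values in the one-dimensional space $H^s\subset C^2$. With the equations, this gives the first part of (ii).

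Suppose the data are smooth on $B_R$. Let $\mathcal H^k$ be the class of functions whose spatial derivatives of order at most $k$ are locally H\"older continuous in $(t,x)$ on $\{a<R\}$, up to $t=0$. We use local Schauder regularity \cite[Chapter~III, \S12, and Chapter~IV, \S10]{LSU} in the following form. If $0<h\in\mathcal H^1$, and $f\in\mathcal H^1$ has smooth initial values and satisfies $f_t-h\Delta f\in\mathcal H^0$ weakly, then $f\in\mathcal H^2$.

Since $W-W_0$ is bounded in $H^3$ and Lipschitz in time in $H^1$, we have $\rho,\bu\in\mathcal H^1$. Assume $\rho,\bu\in\mathcal H^k$. Then the flow and its inverse are of class $\mathcal H^k$. Integrating the linear equation $\Dt\bv=F(\bu-\bv)$ along the flow gives $\bv\in\mathcal H^k$. From $\nabla h=(\alpha-1)(\bv-\bu)$ we get $h,\rho\in\mathcal H^{k+1}$. By \eqref{eq:W}, $\bu_t-h\Delta\bu\in\mathcal H^{k-1}$, and Schauder regularity applied to $\nabla^{k-1}\bu$ gives $\bu\in\mathcal H^{k+1}$. By induction all spatial derivatives are continuous, and the equations supply the time derivatives. This proves (ii) and completes the proof of Proposition~\ref{prop:local}.\qed

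\end{document}
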